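\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\bm}{\mathbf m}
\newcommand{\intnum}[1]{(\mu_X,#1)}

\begin{document}
\title[Constant terms and intersection numbers]{Constant terms and intersection numbers for\\ toric manifolds associated with Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Young diagrams, intersection numbers, toric varieties, constant terms}
\subjclass[2020]{14M25, 17B22, 05A05}

\begin{abstract}
We give a short proof of Abe's Young diagram formula for intersection numbers on the toric manifold of the Weyl chambers of type $A_n$. An intersection number is a sum of rational functions, each of which is a product of functions of one variable. Taking constant terms leaves a count of permutations that first decrease and then increase. No induction is needed, and the same computation gives Abe's formulas in types $B_n$, $C_n$ and $D_n$.
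\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Phi$ be a root system of rank $n$ with Weyl group $W$. Its Weyl chambers form a non-singular complete fan, and so define a toric manifold $X$. The action of $W$ on the cohomology of $X$ was studied by Procesi \cite{Procesi}. De Mari--Procesi--Shayman \cite{DPS} realized $X$ as a Hessenberg variety, and in type $A_n$ it is the moduli space of Losev--Manin \cite{LM}. The integral cohomology $H^*(X)$ has a basis given by invariant subvarieties $X_u$ indexed by $u\in W$. For the classical types and for $G_2$, Abe \cite{Abe} computed the numbers
\[
\intnum{[w_0X_{w_0w}][X_u][X_v]}\qquad(u,v,w\in W),
\]
which determine the multiplication in this basis. Here $\mu_X$ denotes the fundamental class and $w_0$ the longest element of $W$. The purpose of this paper is to give a simpler proof of these formulas.

We recall the result in type $A_n$, where $W=\Sy_{n+1}$. The invariant divisors $D_S$ are indexed by the non-empty proper subsets $S$ of $[n+1]=\{1,\dots,n+1\}$. Call $i\in[n]$ a \emph{descent} of $u$ if $u(i)>u(i+1)$, and an \emph{ascent} otherwise. With $u[i]=\{u(1),\dots,u(i)\}$, put
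\[
D(u)=\{u[i]\mid i\text{ is a descent of }u\},\qquad
A(u)=\{u[i]\mid i\text{ is an ascent of }u\}.
\]
Then $X_u=\bigcap_{S\in D(u)}D_S$. List the members of $D(u)$, $D(v)$ and $A(w)$, keeping repetitions. If the list has $n$ entries and is totally ordered by inclusion, their cardinalities are the row lengths of a Young diagram $\lambda_{uv}^w$. If not, put $\lambda_{uv}^w=\emptyset$.

Given a Young diagram $\lambda=(\lambda_1,\dots,\lambda_n)$ with $n\geq\lambda_1\geq\dots\geq\lambda_n\geq1$, let $i_1<\dots<i_s=n$ be the rows that end in a lower-right corner. Thus $\lambda_{i_1}>\dots>\lambda_{i_s}$ are the distinct row lengths. With $i_0=0$ and $\lambda_{i_{s+1}}=0$, set
\[
a_r=i_r-i_{r-1}-1,\qquad b_r=\lambda_{i_r}-\lambda_{i_{r+1}}-1,\qquad c_r=\lambda_{i_r}+i_r-n-1
\]
for $1\leq r\leq s$, and
\[
y_r=\binom{a_r}{c_r}\binom{b_r}{c_r},\qquad I(\lambda)=(-1)^{n+s}y_1\cdots y_s,\qquad I(\emptyset)=0 .
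\]
A binomial coefficient $\binom xy$ is zero unless $0\leq y\leq x$.

\begin{theorem}[Abe \cite{Abe}]\label{main}
For all $u,v,w\in\Sy_{n+1}$,
\[
\intnum{[w_0X_{w_0w}][X_u][X_v]}=I(\lambda_{uv}^w).
\]
\end{theorem}

Like Abe, we obtain this from a formula for an arbitrary product of $n$ invariant divisors (Theorem \ref{typeA}). Abe's proof removes repeated factors one at a time by linear relations, with one induction for a vanishing criterion and another for the value. Eur \cite[Theorem 3.2]{Eur} extended the type $A_n$ formula to all matroids, also by expanding into square-free monomials. The shortest earlier proof known to us is due to Dastidar--Ross \cite{DR}, and it too applies to matroids. It introduces psi classes and combines three results about them: a self-intersection formula, a factorization of their degrees on boundary strata, and the evaluation of the monomials $\psi_0^a\psi_\infty^b$.

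The proof below needs none of these results. It consists of one telescoping identity, the geometric series, and one elementary count, applied to the fixed point formula. The fixed point formula is classical \cite{AB,BV,Brion}, and we derive it in a few lines from the presentation of $H^*(X)$. The idea of evaluating such a sum over permutations by constant terms is Postnikov's \cite[Proposition 3.5]{Postnikov}, who used it for the divided symmetrization of a monomial; see also Petrov \cite{Petrov}, and Nadeau--Tewari \cite{NT} for the connection with $X$. What we add is the observation that, for a product of invariant divisors, every summand separates in the ratios of consecutive variables. Both binomial coefficients in $y_r$ can then be read off. We do not treat matroids.

Section \ref{prelim} contains the fixed point formula, and Theorem \ref{main} is proved in Sections \ref{secA} and \ref{secTriple}. The last two sections, which are not needed for Theorem \ref{main}, recover Abe's formulas for the other types.

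\section{Preliminaries}\label{prelim}

Let $E$ be the real span of $\Phi$. Fix simple roots $\alpha_1,\dots,\alpha_n$, with simple reflections $s_1,\dots,s_n$, and let $\omega_1,\dots,\omega_n\in E^*$ be the dual basis. The fan of $X$ is taken in the lattice spanned by the $\omega_i$, and its maximal cones are the chambers $\operatorname{cone}(w\omega_1,\dots,w\omega_n)$ for $w\in W$. Each ray generator $x=w\omega_i$ gives an invariant divisor $D_x$, with class $\tau_x\in H^2(X)$.

We use the standard presentation \cite[Section 5.2]{Fulton}: $H^*(X)$ is the quotient of the polynomial ring $\Z[\tau_x]$ by the ideal generated by
\begin{itemize}
\item[(i)] the monomials $\tau_{x_1}\cdots\tau_{x_k}$ such that no chamber contains all of $x_1,\dots,x_k$;
\item[(ii)] the linear forms $\theta_\alpha=\sum_x\langle x,\alpha\rangle\tau_x$ for $\alpha\in\Phi$.
\end{itemize}
The divisors $D_x$ meet transversally, and $\tau_{\omega_1}\cdots\tau_{\omega_n}$ is the class of a point.

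By (i), a non-zero monomial of degree $n$ has the form $\prod_i\tau_{u\omega_i}^{m_i}$, where $u\in W$ and $\bm=(m_1,\dots,m_n)$ is a sequence of non-negative integers with sum $n$. Let $W_\bm$ be the subgroup fixing every $\omega_i$ with $m_i>0$. It is generated by the $s_i$ with $m_i=0$, and no two of the $\omega_i$ lie in the same $W$-orbit \cite[Section 1.12]{Humphreys}.

\begin{lemma}[Fixed point formula]\label{fixed}
In the fraction field of $\operatorname{Sym}(E)$,
\begin{equation}\label{loc}
\Bigl(\mu_X,\prod_{i=1}^n\tau_{u\omega_i}^{m_i}\Bigr)=\sum_{w\in W_\bm}\ \prod_{i=1}^n(w\alpha_i)^{m_i-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\Z[\tau_x]$ and $w\in W$, let $f|_w$ be the result of substituting $w\alpha_i$ for $\tau_{w\omega_i}$ $(1\leq i\leq n)$ and $0$ for the other variables. Put
\[
L(f)=\sum_{w\in W}\frac{f|_w}{(w\alpha_1)\cdots(w\alpha_n)} .
\]
The only possible poles are simple poles along root hyperplanes. The summands whose denominator is divisible by a root $\beta$ come in pairs $w,ws_i$ with $w\alpha_i=\beta=-ws_i\alpha_i$. For $j\neq i$ we have $ws_i\omega_j=w\omega_j$ and $ws_i\alpha_j\equiv w\alpha_j\pmod\beta$, so the two residues cancel. Hence $L(f)$ is a polynomial. For homogeneous $f$, it is therefore constant if $\deg f=n$ and zero if $\deg f<n$.

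Clearly $L$ kills all multiples of the monomials (i). Since $\theta_\alpha|_w=\alpha$ for every $w$, we also have $L(\theta_\alpha f)=\alpha L(f)=0$ when $\deg f=n-1$. Thus $L$ is defined on $H^{2n}(X)\cong\Z$. As $L(\tau_{\omega_1}\cdots\tau_{\omega_n})=1$, it is the pairing with $\mu_X$.

For $f=\prod_i\tau_{u\omega_i}^{m_i}$, the non-zero summands are indexed by $uW_\bm$. Applying $u^{-1}$ to the constant $L(f)$ gives \eqref{loc}.
\end{proof}

\section{Intersection numbers for type $A_n$}\label{secA}

Here $\alpha_i=t_i-t_{i+1}$, and $W=\Sy_{n+1}$ permutes the variables $t_1,\dots,t_{n+1}$. The ray $u\omega_i$ is identified with the subset $u[i]$. A family of subsets lies in one chamber exactly when it is a chain, that is, totally ordered by inclusion.

\begin{theorem}[Abe \cite{Abe}]\label{typeA}
Let $S_1,\dots,S_n$ be non-empty proper subsets of $[n+1]$, not necessarily distinct. If they form a chain, and $\lambda$ is the Young diagram with row lengths $|S_1|,\dots,|S_n|$, then
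\[
\intnum{\tau_{S_1}\cdots\tau_{S_n}}=I(\lambda).
\]
If they do not form a chain, the intersection number is $0$.
\end{theorem}

\begin{proof}
The last assertion is relation (i). For a chain, the number is given by \eqref{loc}, where $m_i$ counts the rows of $\lambda$ of length $i$. So $m_i=a_r+1$ if $i=\lambda_{i_r}$, and all other $m_i$ vanish. The group $W_\bm$ consists of the permutations preserving each of the blocks
\[
P_0=\{\lambda_1+1,\dots,n+1\},\qquad P_r=\{\lambda_{i_{r+1}}+1,\dots,\lambda_{i_r}\}\quad(1\leq r\leq s).
\]
Put $\gamma_i=i-1-(m_1+\dots+m_{i-1})$, so that $\gamma_1=\gamma_{n+1}=0$ and $\gamma_i-\gamma_{i+1}=m_i-1$. Within a block the $\gamma_i$ are consecutive integers. On $P_0$ they end with $0$, and on $P_r$ $(r\geq1)$ they are $c_r-b_r,\dots,c_r$.

\smallskip
\emph{Separating the variables.} Fix $w\in W_\bm$, and write
\[
z_i=t_{w(i)},\qquad q_i=z_i/z_{i+1},\qquad f_i(q)=q^{-\gamma_i}(q-1)^{m_i-1}.
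\]
Then
\begin{equation}\label{tele}
(z_i-z_{i+1})^{m_i-1}=f_i(q_i)\,\frac{z_i^{\gamma_i}}{z_{i+1}^{\gamma_{i+1}}} .
\end{equation}
The fractions telescope, so the summand of $w$ in \eqref{loc} is $f_1(q_1)\cdots f_n(q_n)$.

\smallskip
\emph{Taking constant terms.} Expand each summand as a Laurent series in the region $0<|t_1|<\dots<|t_{n+1}|$. The sum \eqref{loc} is a constant, so it equals the sum of the constant terms. No non-trivial Laurent monomial in $q_1,\dots,q_n$ is constant. Hence the constant term of the summand of $w$ is $e_1(w)\cdots e_n(w)$, where $e_i(w)$ is the constant term of $f_i(q_i)$. At an ascent $|q_i|<1$ and $(q_i-1)^{-1}=-\sum_{k\geq0}q_i^k$. At a descent $|q_i|>1$ and $(q_i-1)^{-1}=\sum_{k<0}q_i^k$. Therefore
\begin{equation}\label{ct}
e_i(w)=
\begin{cases}
(-1)^{a_r-c_r}\binom{a_r}{c_r}&\text{if }i=\lambda_{i_r},\\
1&\text{if $m_i=0$, $\gamma_i<0$ and $i$ is a descent of $w$},\\
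-1&\text{if $m_i=0$, $\gamma_i\geq0$ and $i$ is an ascent of $w$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\smallskip
\emph{Counting.} The number $e_i(w)$ depends only on the restriction of $w$ to the block containing $i$. So \eqref{loc} equals $T_0T_1\cdots T_s$, where $T_r$ is the sum of $\prod_{i\in P_r\cap[n]}e_i(w)$ over the permutations $w$ of $P_r$. On $P_0$ only the decreasing permutation contributes, and $T_0=1$.

Let $r\geq1$ and suppose $0\leq c_r\leq b_r$. A contributing permutation of $P_r$ has $b_r-c_r$ descents followed by $c_r$ ascents. Such a permutation is specified by choosing which $c_r$ of the other $b_r$ entries stand to the right of the minimum. Hence
\[
T_r=(-1)^{a_r-c_r}\binom{a_r}{c_r}\cdot(-1)^{c_r}\binom{b_r}{c_r}=(-1)^{a_r}y_r .
\]
If $c_r<0$, then $T_r=y_r=0$, as both contain the factor $\binom{a_r}{c_r}$. If $c_r>b_r$, then $r<s$ because $c_s=b_s$, and $c_{r+1}-a_{r+1}=c_r-b_r>0$, so $T_{r+1}=y_{r+1}=0$ for the same reason. In every case,
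\begin{equation}\label{blocks}
\prod_{r=k}^sT_r=\prod_{r=k}^s(-1)^{a_r}y_r\qquad(k\geq1).
\end{equation}
Taking $k=1$ and using $a_1+\dots+a_s=n-s$ finishes the proof.
\end{proof}

For example, let $n=5$ and $\lambda=(5,5,2,2,2)$. Then $\bm=(0,3,0,0,2)$, the blocks are $\{1,2\}$, $\{3,4,5\}$, $\{6\}$, and $(\gamma_1,\dots,\gamma_6)=(0,1,-1,0,1,0)$. Of the twelve elements of $W_\bm$, only $124356$ and $125346$ contribute. Each has $(e_1,\dots,e_5)=(-1,-2,1,-1,1)$, so the intersection number is $-4=I(\lambda)$.

\section{Triple intersections}\label{secTriple}

For an arbitrary root system, $X_u$ is the intersection of the divisors $D_{u\omega_i}$ for which $u\alpha_i$ is negative. Since $w_0$ exchanges the positive and negative roots, $w_0X_{w_0w}$ is the intersection of the $D_{w\omega_i}$ for which $w\alpha_i$ is positive. By transversality,
\begin{equation}\label{triple}
[w_0X_{w_0w}][X_u][X_v]=\prod_{w\alpha_i>0}\tau_{w\omega_i}\prod_{u\alpha_i<0}\tau_{u\omega_i}\prod_{v\alpha_i<0}\tau_{v\omega_i}.
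\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
In type $A_n$, the factors of \eqref{triple} are the classes $\tau_S$ for $S$ in $A(w)$, $D(u)$ and $D(v)$. If there are not exactly $n$ factors, the pairing with $\mu_X$ is $0=I(\emptyset)$ for reasons of degree. Otherwise Theorem \ref{typeA} applies and gives $I(\lambda_{uv}^w)$.
\end{proof}

\section{Other classical types}

By \eqref{triple} and relation (i), it is enough to compute the number \eqref{loc}, which we denote by $J(\bm)$. Now $W$ consists of signed permutations of $[n]$, with $t_{-j}=-t_j$. We keep the notation of Section \ref{secA} and expand in the region $0<|t_1|<\dots<|t_n|$. The evaluation \eqref{ct} remains valid, with ascents and descents taken in the sequence $|w(1)|,\dots,|w(n)|$.

\subsection{Intersection numbers for types $B_n$ and $C_n$}

We have $\alpha_i=t_i-t_{i+1}$ for $i<n$, while $\alpha_n=t_n$ in type $B_n$ and $\alpha_n=2t_n$ in type $C_n$. Let $\lambda$ have $m_i$ rows of length $i$ for each $i$.

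\begin{theorem}[Abe \cite{Abe}]
In type $B_n$, $J(\bm)=2^{n-\lambda_1}I(\lambda)$. In type $C_n$, $J(\bm)=2^{n-\lambda_1+m_n-1}I(\lambda)$.
\end{theorem}

\begin{proof}
Consider type $B_n$. By \eqref{tele} and $\gamma_n=m_n-1$, the summand of $w$ is $\prod_{i<n}f_i(q_i)$. The group $W_\bm$ permutes each of $P_1,\dots,P_s$, and acts by all signed permutations on $\{\lambda_1+1,\dots,n\}$.

The blocks $P_1,\dots,P_s$ contribute $T_1\cdots T_s=I(\lambda)$ as before. Indeed, if $n\in P_1$, then $c_1=a_1$, so the missing factor $e_n$ is $1$. On $\{\lambda_1+1,\dots,n\}$ all $\gamma_i$ are negative. There $|w|$ must decrease and the signs are arbitrary, which gives the factor $2^{n-\lambda_1}$. Passing to type $C_n$ multiplies every summand by $2^{m_n-1}$.
\end{proof}

\subsection{Intersection numbers for type $D_n$}

Let $n\geq3$. We have $\alpha_i=t_i-t_{i+1}$ for $i\leq n-2$, $\alpha_{n-1}=t_{n-1}+t_n$ and $\alpha_n=t_{n-1}-t_n$. Write $m_+=m_{n-1}$, $m_-=m_n$ and $m=m_++m_-$. Let $\lambda$ have $m_i$ rows of length $i$ for $i\leq n-2$, and $m$ rows of length $n$.

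\begin{theorem}[Abe \cite{Abe}]
In type $D_n$, $J(\bm)=(-1)^{n+s}\,\widetilde y_1y_2\cdots y_s$, where
\[
\widetilde y_1=
\begin{cases}
2^{n-\lambda_1-1}y_1&\text{if }m=0,\\
y_1&\text{if }m=1,\\
-\binom{b_1-1}{c_1-1}&\text{if }m_+m_-\neq0,\\[2pt]
(2^{a_1}-a_1-1)\binom{b_1}{c_1}+\binom{b_1-1}{c_1}&\text{if $m\geq2$ and $m_+m_-=0$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The substitution $t_n\mapsto-t_n$ in \eqref{loc} exchanges $m_+$ and $m_-$, so we may assume $m_+\geq m_-$. By \eqref{tele} and $\gamma_{n-1}=m-2$, the summand of $w$ is
\[
g(z_n/z_{n-1})\prod_{i\leq n-2}f_i(q_i),\qquad g(p)=(1+p)^{m_+-1}(1-p)^{m_--1}.
\]
If $n-1$ is a descent, the constant term of $g$ is $1$. If $n-1$ is an ascent, it is $0$ for $m=0$, it is $1-2^{m-1}$ for $m_+>m_-=0$, and it is $1$ for $m_->0$.

Suppose $m=0$. As in type $B_n$, the sequence $|w|$ must decrease on $\{\lambda_1+1,\dots,n\}$. The number of minus signs must now be even, so $J(\bm)=2^{n-\lambda_1-1}I(\lambda)$.

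Suppose $m\geq1$, and put $b=b_1$ and $c=c_1=a_1=m-1$. The group $W_\bm$ consists of the unsigned permutations preserving $P_1,\dots,P_s$, subject to $w(n)=n$ if $m_->0$. Thus $J(\bm)=T\cdot T_2\cdots T_s$, where $T$ is the contribution of $P_1$. If $c>b$, then $T_2=y_2=0$ and we are done. Otherwise, by \eqref{blocks}, it suffices to show that $T=(-1)^c\widetilde y_1$.

If $m=1$, only the decreasing permutation of $P_1$ contributes, and $T=1=y_1$. If $m\geq2$, the first $b$ entries of a contributing permutation of $P_1$ have $b-c$ descents followed by $c-1$ ascents. For $m_->0$ the last entry is fixed, so $T=(-1)^{c-1}\binom{b-1}{c-1}$. For $m_-=0$ there are $(b+1)\binom{b-1}{c-1}$ such permutations, and $\binom bc$ of them end with an ascent. Hence
\begin{align*}
(-1)^cT&=2^c\binom bc-(b+1)\binom{b-1}{c-1}\\
&=(2^c-c-1)\binom bc+\binom{b-1}{c}.\qedhere
\end{align*}
\end{proof}

\section{On exceptional types}

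In rank two, Lemma \ref{fixed} gives
\[
J(1,1)=1,\qquad J(2,0)=\frac{\alpha_1-s_2\alpha_1}{\alpha_2}=\langle\alpha_2^\vee,\alpha_1\rangle,\qquad J(0,2)=\langle\alpha_1^\vee,\alpha_2\rangle .
\]
For $G_2$ with $\alpha_1$ short, these are the values $1$, $-1$ and $-3$ of \cite{Abe}. The lemma also holds in types $F_4$, $E_6$, $E_7$ and $E_8$. Our evaluation of the sum, however, uses coordinates that $W$ permutes up to sign, and we claim no closed formula in those types.

\end{document}
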